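\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\M}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\epsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\pn}[1]{[\![#1]\!]}
\DeclareMathOperator{\diver}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the convergence of Laplacian spectra from random samples}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The point integral method approximates the Neumann eigenproblem of a weighted Laplacian on a compact manifold from $n$ random samples, using a kernel of bandwidth $\sqrt t$. Shi \cite{Shi} proved that its eigenvalues converge and that its eigenfunctions converge in $H^1$, with explicit rates. We give a short, self-contained proof of this theorem. Randomness enters once, through a binomial tail bound. Integration by parts shows that the true eigenfunctions nearly solve the discrete problem, and Weyl's inequality for symmetric matrices completes the argument. The manifold may have a boundary, and the density is only $C^1$. In dimension $k$ the error is $O(t^{1/2}+t^{-k/2}\sqrt{\log n/n})$, which improves the original bounds.
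\end{abstract}

\section{Introduction}

Spectral methods in data analysis treat the eigenvectors of a matrix built from samples as approximate eigenfunctions of a Laplacian. Let $X=\{x_1,\dots,x_n\}$ be independent samples with density $p$ on a $k$-dimensional manifold $\M\subset\R^d$. The point integral method of Li, Shi and Sun \cite{LSS} uses the matrix problem
\begin{equation}\label{eq:dis}
\frac1t\sum_{j=1}^nR_t(x_i,x_j)(u_i-u_j)=\nu\sum_{j=1}^n\bar R_t(x_i,x_j)u_j,\qquad i=1,\dots,n,
\end{equation}
where $R$ is a kernel profile, $\bar R(r)=\int_r^\infty R(s)\dd s$, and
\[
R_t(x,y)=\frac1{(4\pi t)^{k/2}}R\Big(\frac{|x-y|^2}{4t}\Big),\qquad
\bar R_t(x,y)=\frac1{(4\pi t)^{k/2}}\bar R\Big(\frac{|x-y|^2}{4t}\Big).
\]
Its limit is the Neumann problem
\begin{equation}\label{eq:cont}
-p^{-2}\diver(p^2\nabla u)=\nu u\ \text{ in }\M,\qquad \partial_{\mathbf n}u=0\ \text{ on }\partial\M .
\end{equation}

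Spectral convergence of graph Laplacians, without rates, is due to Belkin and Niyogi \cite{BN} on closed manifolds and to Singer and Wu \cite{SW} on manifolds with boundary. Shi \cite{Shi} obtained rates for \eqref{eq:dis}; see also the journal version by Tao and Shi \cite{TS}. The proof in \cite{Shi} introduces the solution operator of an intermediate integral equation. It compares this operator with the continuous one in $H^1$, using \cite{LS,SS1,SS2}, and with the discrete one in $C^1$, using covering numbers of classes of kernel products. It then applies perturbation theory in both spaces.

A second approach is variational. It goes back to Burago, Ivanov and Kurylev \cite{BIK} and was adapted to random samples in \cite{GGHS,CGT}. It needs interpolation maps that increase the energy by a factor of at most $1+o(1)$. For ordinary graph Laplacians on closed manifolds with smoother densities, the rates in \cite{CGT,GLV} are better than ours when $k$ is large. Boundaries are treated by Lu \cite{Lu}, who uses reflected geodesics, and by Peoples and Harlim \cite{PH}, who use a Gaussian kernel and measure eigenvectors in $L^2$. These results do not cover \eqref{eq:dis}, whose right-hand matrix need not be positive definite.

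The proof below compares \eqref{eq:dis} with \eqref{eq:cont} directly. It rests on two observations.
\begin{itemize}
\item When an eigenfunction is tested against an arbitrary vector, both sides of \eqref{eq:dis} become the two sides of the weak form of \eqref{eq:cont}, with \emph{the same} extra weight. The weight is nearly constant outside a boundary layer, and one commutator identity removes it. Only two derivatives of the eigenfunction are needed, whereas the truncation estimate in \cite{LS} uses three.
\item Once the first $N$ eigenfunctions are approximate eigenvectors, an energy comparison with \emph{any} constant excludes spurious eigenvalues, because $N$ can be chosen large in terms of that constant.
\end{itemize}

Several ingredients are borrowed. Identity \eqref{eq:pim} is the basis of the point integral method \cite{LSS}. The construction in Lemma \ref{lem:sample} is that of Calder and Garc\'ia Trillos \cite{CGT}, who also use eigenfunctions as approximate eigenvectors, after a variational first step. Gradient bounds for kernel averages appear in \cite{BIK,SS1}, boundary expansions of kernel integrals in \cite{CL}, and weak consistency up to the boundary, for smooth test functions, in \cite{VBA}. The second observation is a quantitative form of the discrete compactness principle of numerical analysis; see \cite{Boffi}. We use none of the results of these papers. Apart from basic facts on Sobolev spaces and the Neumann spectrum, we quote only Chernoff's bound, Weyl's inequality and $W^{2,r}$ regularity.

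\subsection{Solution operators}

Put $\langle f,g\rangle=\int_\M fg\,p^2$. For $f\in L^2(\M)$, let $u=Tf$ be the weak solution of
\[
-p^{-2}\diver(p^2\nabla u)=f-\frac{\langle f,1\rangle}{\langle 1,1\rangle},\qquad
\partial_{\mathbf n}u=0,\qquad \langle u,1\rangle=0 .
\]
Fix a basis $\phi_0,\phi_1,\dots$ of $L^2(\M)$, orthonormal for $\langle\cdot,\cdot\rangle$, such that $\phi_0$ is constant and $T\phi_j=\lambda_j\phi_j$ for $j\ge1$, with $\lambda_1\ge\lambda_2\ge\dots>0$. Then $\lambda_j\to0$, and the numbers $1/\lambda_j$ are the nonzero eigenvalues of \eqref{eq:cont}.

We regard vectors in $\R^n$ as functions on $X$, and restrict continuous functions to $X$ without changing notation. Define
\[
a(u,v)=\frac1{2tn^2}\sum_{i,j}R_t(x_i,x_j)(u_i-u_j)(v_i-v_j),\qquad
b(u,v)=\frac1{n^2}\sum_{i,j}\bar R_t(x_i,x_j)u_iv_j .
\]
With $w_{t,n}(x)=\frac1n\sum_jR_t(x,x_j)$, define two functions on $\M$ by
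\[
Sv(x)=\frac1{nw_{t,n}(x)}\sum_jR_t(x,x_j)v_j,\qquad
Bv(x)=\frac1{nw_{t,n}(x)}\sum_j\bar R_t(x,x_j)v_j .
\]
Let $\HH=\{v\in\R^n:b(v,1)=0\}$, and let $\theta f=f|_X-b(f,1)/b(1,1)\in\HH$ for $f\in C(\M)$.

We shall see that, with high probability, $w_{t,n}>0$ on $\M$ and $a$ is an inner product on $\HH$. In that case
\[
a(Af,v)=b(f,v),\qquad f,v\in\HH,
\]
defines a self-adjoint operator $A$ on $(\HH,a)$. Both sides vanish for constant $v$, so $u=Af$ solves
\begin{equation}\label{eq:system}
\frac1t\sum_jR_t(x_i,x_j)(u_i-u_j)=\sum_j\bar R_t(x_i,x_j)f_j,\qquad i=1,\dots,n.
\end{equation}
The discrete solution operator is
\[
T_{t,n}=\I\theta:C(\M)\to C(\M),\qquad \I=SA+tB .
\]

These are the operators of \cite{Shi}, up to the treatment of constants. We have written out the constant that must be subtracted from $f$ to make each problem solvable. We have also normalized the solutions so that the eigenfunctions solve \eqref{eq:dis} and \eqref{eq:cont} exactly. Remark \ref{rem:norm} covers the normalizations used in \cite{Shi}.

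For a set $\sigma$ of nonzero eigenvalues, the Riesz projection is $E(\sigma,T_{t,n})=\frac1{2\pi\mathrm i}\oint(z-T_{t,n})^{-1}\dd z$, where the contour surrounds $\sigma$ and no other point of the spectrum.

\begin{proposition}\label{prop:riesz}
The operators $T_{t,n}$ and $A$ have the same nonzero eigenvalues, with the same algebraic multiplicities. In particular these are real. If $\Pi$ is the spectral projection of $A$ for a set $\sigma$ of them, then
\begin{equation}\label{eq:riesz}
E(\sigma,T_{t,n})=\I A^{-1}\Pi\theta=S\Pi\theta+tBA^{-1}\Pi\theta ,
\end{equation}
where $A$ is inverted on the range of $\Pi$.
\end{proposition}

\begin{proof}
Equation \eqref{eq:system} says that $(\I f)|_X=Af$, so $\theta\I=A$. Hence
$(z-\I\theta)^{-1}=z^{-1}\big(1+\I(z-A)^{-1}\theta\big)$
for every $z\ne0$ outside the spectrum of $A$. Integration gives \eqref{eq:riesz}. Since $\theta E(\sigma,T_{t,n})\I=A\Pi$, the two projections have equal rank.
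\end{proof}

\subsection{Main result}

\begin{assumption}\label{ass}
\leavevmode
\begin{itemize}
\item $\M\subset\R^d$ is a compact, connected, smooth submanifold of dimension $k\ge1$, with smooth and possibly empty boundary.
\item The points $x_1,\dots,x_n$, $n\ge2$, are independent with a strictly positive density $p\in C^1(\M)$.
\item $R\in C^2([0,\infty))$ is nonnegative, is positive on $[0,\frac12]$, and vanishes on $(1,\infty)$.
\end{itemize}
\end{assumption}

Let $\lambda^{t,n}_1\ge\lambda^{t,n}_2\ge\cdots$ be the positive eigenvalues of $T_{t,n}$, counted with multiplicity. Put $I_i=\{j\ge1:\lambda_j=\lambda_i\}$, $\sigma_i^{t,n}=\{\lambda_j^{t,n}:j\in I_i\}$, and
\[
\e=t^{1/2}+\sqrt{\frac{\log n}{n\,t^k}} .
\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold and let $i\ge1$. There are $\e_i,C_i>0$, depending only on $\M$, $R$, $p$ and $i$, with the following property. If $\e\le\e_i$, then with probability at least $1-1/n$ the operator $T_{t,n}$ is well defined,
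\[
|\lambda_i^{t,n}-\lambda_i|\le C_i\,\e ,
\]
and every eigenfunction $\phi$ of $T$ with eigenvalue $\lambda_i$ satisfies
\[
\|\phi-E(\sigma_i^{t,n},T_{t,n})\phi\|_{H^1(\M)}\le C_i\,\e\,\|\phi\|_{L^2(\M)} .
\]
\end{theorem}

For $t\le1$ we have
\[
\e\le t^{1/2}+\frac{\log n+|\log t|+1}{t^{k+2}\sqrt n}\le t^{1/2}+\frac{\log n+|\log t|+1}{t^{k+3}\sqrt n}.
\]
These are the eigenfunction and eigenvalue bounds of \cite[Theorem 1.1]{Shi}, so that theorem follows. The condition $\e\le\e_i$ quantifies the requirement that $t$ be small and $n$ large. Small $t$ is also required in \cite[Theorems 2.4, 3.3 and 3.4]{Shi}, and connectedness is needed there for $T$ to be defined.

Section \ref{sec:main} derives Theorem \ref{thm:main} from a consistency estimate and a stability estimate. These are proved in Section \ref{sec:cons} and Appendix \ref{sec:stab}. Section \ref{sec:concl} concludes.

\section{Proof of the main theorem (Theorem \ref{thm:main})}\label{sec:main}

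The proof has three parts. We first turn sums over $X$ into integrals over $\M$. We then state the two deterministic estimates. Finally we show that $A$ is within $O(\e)$ of a block diagonal operator whose largest eigenvalues are those of $T$.

Throughout, $\e$ is sufficiently small, and we use the following notation.
\begin{itemize}
\item $h=\sqrt t\le\e$. Positive constants $c,C$ depend only on $\M,R,p$. Constants $C_N$, and those implied by $O(\cdot)$, may also depend on the number $N$ of eigenfunctions considered.
\item $\|\cdot\|$ is the norm of $L^2(\M)$, and integrals are over $\M$ unless otherwise indicated. The operators $\nabla$ and $\diver$ are intrinsic, and tangent vectors are viewed in $\R^d$.
\item $d_\M$ is the length distance on $\M$. By compactness and smoothness, it is comparable to the Euclidean distance, and balls of small radius $r$ have volume comparable to $r^k$.
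\item $\delta f(x,y)=f(x)-f(y)$.
\item $J(x,y)=h^{-k}\mathbf 1_{\{|x-y|\le3h\}}$, and $\pn G=(\iint J|G|^2)^{1/2}$ for $G$ defined on $\M\times\M$.
\item $\bar K(z)=(4\pi)^{-k/2}\bar R(|z|^2/4)$ for $z\in\R^k$, and $\kappa=\int_{\R^k}\bar K>0$.
\end{itemize}
Since $\int J(x,y)\dd y\le C$, we have $\pn G\le C\|f\|$ if $G(x,y)$ equals $f(x)$ or $f(y)$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:cs}
\Big\|\int J|G|\dd y\Big\|\le C\pn G,\qquad \iint J|G||G'|\le\pn G\,\pn{G'} .
\end{equation}
Each kernel $K\in\{R_t,\bar R_t\}$ is $h^{-k}$ times a fixed $C^2$ function of $(x-y)/h$, supported in the ball of radius $2$. So if $x',y'\in\M$ are within $2t$ of $x,y$ respectively, then
\begin{equation}\label{eq:kernel}
\begin{aligned}
|K(x,y)|+h|\nabla_xK(x,y)|&\le CJ(x,y),\\
|K(x',y')-K(x,y)|+h|\nabla_xK(x,y')-\nabla_xK(x,y)|&\le ChJ(x,y).
\end{aligned}
\end{equation}

\subsection{Sampling bound}

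\begin{lemma}\label{lem:sample}
With probability at least $1-1/n$, there are a density $q$ on $\M$ and a measurable map $x\mapsto\hat x$ from $\M$ to $X$ such that
\[
|\hat x-x|\le2t,\qquad |q-p|\le C\e,\qquad
\frac1n\sum_jv(x_j)=\int v(\hat x)q(x)\dd x\quad\text{for all }v:X\to\R .
\]
\end{lemma}

\begin{proof}
Partition $\M$ into the Voronoi cells $Q_l$ of a maximal $t$-separated subset. Each cell has diameter at most $2t$ and contains a ball in $\M$ of radius $t/2$. Thus $m_l=\int_{Q_l}p\ge c_0t^k$ for some $c_0>0$, and there are at most $1/(c_0t^k)\le n$ cells.

The number $n_l$ of samples in $Q_l$ is binomial. Chernoff's bound \cite[Chapter 4]{MU} states that
\[
\mathbb P\big(|n_l-nm_l|\ge\eta\,nm_l\big)\le2\exp(-\eta^2nm_l/3),\qquad 0<\eta<1 .
\]
For $\eta=3\e/\sqrt{c_0}$ the right side is at most $2n^{-3}$. So with probability at least $1-1/n$ we have $|n_l/(nm_l)-1|<\eta$ for every $l$.

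Set $q=n_lp/(nm_l)$ on $Q_l$. Split $Q_l$ into $n_l$ sets of $q$-mass $1/n$, and map one set to each sample in $Q_l$.
\end{proof}

From now on we work on this event, and the argument is deterministic. Note that $c\le q\le C$. For $v\in\R^n$ write
\[
\hat v(x)=v(\hat x),\qquad |v|_a=a(v,v)^{1/2}.
\]

\subsection{Stability and consistency}

\begin{theorem}[Stability]\label{thm:stab}
We have $c\le w_{t,n}\le C$ and $|\nabla w_{t,n}|\le C/h$. For all $u,v\in\R^n$,
\begin{gather}
\pn{\delta\hat v}+\|Sv-\hat v\|+h\|\nabla Sv\|\le Ch|v|_a,\label{eq:S}\\
\|tBv\|_{H^1}\le Ch\|\hat v\|,\qquad |b(u,v)|\le C\|\hat u\|\|\hat v\|.\label{eq:B}
\end{gather}
\end{theorem}

\begin{theorem}[Consistency]\label{thm:cons}
For $0\le j,l\le N$ and $v\in\R^n$, we have $|\phi_j|_a+\|\hat\phi_j\|\le C_N$ and
\begin{equation}\label{eq:mass}
|b(\phi_j,\phi_l)-\kappa\langle\phi_j,\phi_l\rangle|\le C_N\e,\qquad
|b(\phi_j,v)-\kappa\langle\phi_j,\hat v\rangle|\le C_N\e^{1/2}\|\hat v\| .
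\end{equation}
If $j\ge1$, then also
\begin{gather}
\|\phi_j-S\phi_j\|_{H^1}\le C_N\e,\label{eq:interp}\\
|\lambda_ja(\phi_j,v)-b(\phi_j,v)|\le C_N\e\,(|v|_a+\|\hat v\|).\label{eq:resid}
\end{gather}
\end{theorem}

\subsection{Perturbation of the solution operator}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: a Poincar\'e inequality.}
Let $P_N$ be the $\langle\cdot,\cdot\rangle$-orthogonal projection onto the span of $\phi_0,\dots,\phi_N$. Expansion in eigenfunctions gives $\|(1-P_N)f\|\le C\lambda_{N+1}^{1/2}\|\nabla f\|$ for $f\in H^1$. Write
\[
\hat v=P_N\hat v+(1-P_N)Sv+(1-P_N)(\hat v-Sv).
\]
Estimate the first term by \eqref{eq:mass} and the others by \eqref{eq:S}. If $\e$ is small in terms of $N$, the error $C_N\e^{1/2}\|\hat v\|$ can be absorbed on the left. This leaves
\begin{equation}\label{eq:tail}
\|\hat v\|\le C(\lambda_{N+1}^{1/2}+h)|v|_a+C\sum_{j=0}^N|b(\phi_j,v)|,
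\end{equation}
with $C$ independent of $N$. Taking $N=0$ and using \eqref{eq:S} again, we get
\begin{equation}\label{eq:poinc}
\|\hat v\|+\|Sv\|_{H^1}\le C|v|_a,\qquad v\in\HH .
\end{equation}
So $a$ is an inner product on $\HH$, and $T_{t,n}$ is well defined. By \eqref{eq:B}, $A$ has norm at most $C$. Norms and orthogonality in $\HH$ will always refer to $a$.

\emph{Step 2: approximate eigenvectors.}
For $1\le j\le N$ let $e_j=\theta\phi_j=\phi_j|_X-c_j$. The constant $c_j$ is $O(\e)$ by \eqref{eq:mass}. For $v\in\HH$ we have $a(Ae_j-\lambda_je_j,v)=b(\phi_j,v)-\lambda_ja(\phi_j,v)$. Thus \eqref{eq:resid} and \eqref{eq:poinc} give
\begin{equation}\label{eq:quasi}
|Ae_j-\lambda_je_j|_a\le C_N\e .
\end{equation}
By \eqref{eq:resid} and \eqref{eq:mass}, $\lambda_ja(e_j,e_l)=\kappa\langle\phi_j,\phi_l\rangle+O(\e)$. Hence the Gram--Schmidt process moves each vector $(\lambda_j/\kappa)^{1/2}e_j$ by $O(\e)$. It produces an orthonormal basis $e'_1,\dots,e'_N$ of $W=\operatorname{span}(e_1,\dots,e_N)$ that still satisfies \eqref{eq:quasi}.

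\emph{Step 3: eigenvalues.}
Let $v\in\HH$ be orthogonal to $W$. Then $b(\phi_0,v)=0$. For $1\le j\le N$ we have $a(\phi_j,v)=0$, so $|b(\phi_j,v)|\le C_N\e|v|_a$ by \eqref{eq:resid} and \eqref{eq:poinc}. Now \eqref{eq:B} and \eqref{eq:tail} give
\[
|a(Av,v)|=|b(v,v)|\le(C_*\lambda_{N+1}+C_N\e^2)|v|_a^2 ,
\]
where $C_*\ge1$ does not depend on $N$. Fix $N$ with $C_*\lambda_{N+1}\le\lambda_i/4$. For small $\e$ the right side is then at most $\frac12\lambda_i|v|_a^2$.

Let $Q$ be the orthogonal projection onto $W^\perp$. Define a self-adjoint operator $A_0$ by $A_0e'_j=\lambda_je'_j$ on $W$ and $A_0=QAQ$ on $W^\perp$. Its eigenvalues above $\lambda_i/2$ are exactly those of $T$, with the same multiplicities. The self-adjoint operator $A-A_0$ is $O(\e)$ on $W$, and $Q(A-A_0)Q=0$. Its norm is therefore $O(\e)$.

By Weyl's inequality \cite[Chapter III]{Bhatia}, the $j$th largest eigenvalues of two symmetric matrices differ by at most the norm of their difference. With Proposition \ref{prop:riesz}, this gives $|\lambda_j^{t,n}-\lambda_j|\le C_N\e$ whenever $\lambda_j>\lambda_i/2$, which proves the first assertion. It also shows that the remaining eigenvalues of $A$ are at most $\lambda_i/2+C_N\e$. Consequently there is $\gamma>0$, depending only on $i$ and the spectrum of $T$, such that for small $\e$ every eigenvalue of $A$ with index outside $I_i$ is at distance at least $\gamma$ from $\lambda_i$.

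\emph{Step 4: eigenfunctions.}
By linearity it suffices to treat $\phi=\phi_j$ with $j\in I_i$. Let $\Pi$ be the spectral projection of $A$ for $\sigma_i^{t,n}$. By Step 3 and \eqref{eq:quasi},
\[
|e_j-\Pi e_j|_a\le\gamma^{-1}|Ae_j-\lambda_ie_j|_a\le C_N\e,\qquad |A^{-1}\Pi e_j|_a\le C_N .
\]
Since $S1=1$, formula \eqref{eq:riesz} gives
\[
\phi_j-E(\sigma_i^{t,n},T_{t,n})\phi_j=(\phi_j-S\phi_j)+c_j+S(e_j-\Pi e_j)-tBA^{-1}\Pi e_j .
\]
Each of the four terms is $O(\e)$ in $H^1$, by \eqref{eq:interp}, Step 2, \eqref{eq:poinc} and \eqref{eq:B}.
\end{proof}

\begin{remark}[Other normalizations]\label{rem:norm}
In \cite{Shi} the solution of \eqref{eq:system} is normalized by $\sum_ju_j=0$. This replaces $\I$ by $(1-\ell_n)\I$, where $\ell_n$ is the sample mean. The identity $\theta\I=A$ is unaffected. So the eigenvalues do not change, and $E=E(\sigma_i^{t,n},T_{t,n})$ becomes $E'=(1-\ell_n)E$.

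Likewise, normalizing $Tf$ by $\ell(Tf)=0$, for another mean $\ell$, preserves the eigenvalues and replaces $\phi_j$ by $\phi_j'=\phi_j-\ell\phi_j$. Let $j\in I_i$. Since $(E\phi_j)|_X=\Pi e_j$, Step 4 and \eqref{eq:poinc} give $\ell_nE\phi_j=\ell_n\phi_j+O(\e)=\int\phi_jp+O(\e)$. Thus
\[
\phi_j'-E'\phi_j'=\Big(\int\phi_j\,p-\ell\phi_j\Big)+O(\e)\qquad\text{in }H^1 .
\]
Theorem \ref{thm:main} therefore holds unchanged for $\ell f=\int fp$. This is the continuous counterpart of $\ell_n$, and \cite{Shi} uses it for the intermediate equation. For $T$ itself, \cite{Shi} writes the unweighted mean. With that choice the constant in parentheses, which is independent of $t$ and $n$, need not vanish unless $p$ is uniform. The eigenfunction estimate must then be read modulo this constant.
\end{remark}

\section{Proof of Theorem \ref{thm:cons}}\label{sec:cons}

We need two lemmas. The first is Taylor's formula in $L^2$.

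\begin{lemma}\label{lem:taylor}
Let $f\in H^1(\M)$ and $u\in H^2(\M)$, and put $\rho(x,y)=u(x)-u(y)-(x-y)\cdot\nabla u(y)$. Then
\[
\pn{\delta f}\le Ch\|f\|_{H^1},\qquad \pn\rho+h\pn{\nabla_x\rho}\le Ch^2\|u\|_{H^2} .
\]
\end{lemma}

\begin{proof}
By density, assume that $f$ and $u$ are smooth. Fix finitely many charts $\Psi$, smooth and bi-Lipschitz on closed balls or half-balls, whose relative interiors cover $\M$. For small $h$, every pair with $|x-y|\le3h$ lies in one chart, say $y=\Psi(\zeta)$ and $x=\Psi(\zeta+z)$ with $|z|\le Ch$. We have $x-y=\Psi'(\zeta)z+O(h^2)$. Taylor's formula on the segment from $\zeta$ to $\zeta+z$ therefore gives
\[
|\delta f|\le Ch\int_0^1|(f\circ\Psi)'(\zeta+\tau z)|\dd\tau,\qquad
|\rho|\le Ch^2\Big(|\nabla u(y)|+\int_0^1|(u\circ\Psi)''(\zeta+\tau z)|\dd\tau\Big).
\]
Square, and integrate first in $\zeta$ and then over $|z|\le Ch$. This bounds $\pn{\delta f}$ and $\pn\rho$. Finally, $\nabla_x\rho$ is the projection of $\nabla u(x)-\nabla u(y)$ to $T_x\M$. Apply the first bound to the components of $\nabla u$.
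\end{proof}

The second lemma shows that the weight
\[
\bar w(y)=\int\bar R_t(x,y)\dd x
\]
acts like the constant $\kappa$, although the two differ by order one near $\partial\M$.

\begin{lemma}\label{lem:weight}
We have $\|\bar w-\kappa\|_{L^1}+\|\bar w-\kappa\|^2\le Ch$. If $F$ is an $H^1$ vector field on $\M$ with $F\cdot\mathbf n=0$ on $\partial\M$ and $\diver F\in H^1$, then for all $V\in H^1(\M)$,
\begin{equation}\label{eq:weight}
\Big|\int\bar w\diver(VF)\Big|\le Ch\big(\|F\|_{H^1}+\|\diver F\|_{H^1}\big)\|V\|_{H^1} .
\end{equation}
\end{lemma}

\begin{proof}
Let $s$ be a smooth function on $\M$, positive in the interior and equal to $d_\M(\cdot,\partial\M)$ near $\partial\M$. Take $s=1$ if there is no boundary. Put $\chi(\tau)=\int_{\{z_k>\tau\}}\bar K(z)\dd z$, which vanishes for $\tau\ge2$. We claim that, uniformly on $\M$,
\begin{equation}\label{eq:layer}
\bar w=\kappa-\chi(s/h)+O(h).
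\end{equation}
Use a finite atlas of interior charts and boundary normal charts. In the latter, the last coordinate is $s$, and its coordinate vector is a unit vector orthogonal to the others. Given $y$, an affine change of variables yields a chart $\Psi$ with $\Psi(0)=y$, with $\Psi'(0)$ an isometry, and with uniformly bounded second derivatives. In a ball of fixed radius about $0$, its domain coincides with $\R^k$ or with $\{z_k\ge-s(y)\}$; in the first case $s(y)>2h$. For $|z|\le Ch$, the volume element is $1+O(h)$ and $|\Psi(z)-y|^2=|z|^2+O(h^3)$. Hence $\bar R_t(\Psi(z),y)=h^{-k}(\bar K(z/h)+O(h))$, and integration gives \eqref{eq:layer}. The first assertion follows, because the layer $\{s\le2h\}$ has volume $O(h)$.

For \eqref{eq:weight} we may assume that $V$ is smooth. Set
\[
Z=\xi(s)\nabla s,\qquad \xi(r)=\int_0^r\chi(\tau/h)\dd\tau .
\]
Then $|\xi|\le Ch$, and $Z=0$ on $\partial\M$. Since $|\nabla s|=1$ in the layer, \eqref{eq:layer} becomes $\bar w=\kappa-\diver Z+O(h)$. The constant $\kappa$ contributes nothing to \eqref{eq:weight}, because $F\cdot\mathbf n=0$. The term $O(h)$ contributes at most $Ch\|F\|_{H^1}\|V\|_{H^1}$.

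It remains to treat $\diver Z$. In terms of the Lie bracket $[Z,F]$, the product rule reads
\[
Z\cdot\nabla\diver(VF)=\diver\big((Z\cdot\nabla V)F\big)+[Z,F]\cdot\nabla V+V\,Z\cdot\nabla\diver F .
\]
Integrating over $\M$, with $Z=0$ on the boundary, we obtain
\[
-\int\diver Z\,\diver(VF)=\int[Z,F]\cdot\nabla V+\int V\,Z\cdot\nabla\diver F .
\]
The last integral is at most $Ch\|V\|\|\diver F\|_{H^1}$ in absolute value. For the other one, note that
\[
[Z,F]=\xi(s)\,[\nabla s,F]-\chi(s/h)(F\cdot\nabla s)\nabla s .
\]
The $H^1$ function $F\cdot\nabla s$ vanishes on $\partial\M$. By the one-dimensional Poincar\'e inequality on normal segments of length $2h$, its $L^2$ norm on the layer is at most $Ch\|F\|_{H^1}$. Hence $\|[Z,F]\|\le Ch\|F\|_{H^1}$, and \eqref{eq:weight} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cons}]
Write $\phi=\phi_j$ and $\lambda=\lambda_j$. We use the following standard fact \cite[Chapters 1 and 2]{W}: if $u\in H^1(\M)$ weakly solves $-\Delta u=f$, $\partial_{\mathbf n}u=0$, with $f\in L^r$ and $2\le r<\infty$, then $u\in W^{2,r}(\M)$. For $j\ge1$ it applies to
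\[
-\Delta\phi=\lambda^{-1}\phi+2\nabla\log p\cdot\nabla\phi .
\]
Alternating it finitely many times with the Sobolev embedding gives $\phi\in H^2\cap C^1$. In particular $\phi$ is Lipschitz. As $w_{t,n}\le C$, this gives $|\phi|_a+\|\hat\phi\|\le C_N$.

\emph{Proof of \eqref{eq:mass}.}
By Lemma \ref{lem:sample} and \eqref{eq:kernel},
\[
\bar R_t(\hat x,\hat y)\phi(\hat x)q(x)q(y)=\bar R_t(x,y)\phi(y)p(y)^2+O(\e J).
\]
Multiplying by $\hat v(y)$ and integrating, we get
\begin{equation}\label{eq:bform}
b(\phi,v)=\int\bar w\,p^2\phi\,\hat v+O(\e\|\hat v\|).
\end{equation}
The $L^2$ bound on $\bar w-\kappa$ gives the second estimate in \eqref{eq:mass}. The $L^1$ bound gives the first, since $\hat\phi_l=\phi_l+O(t)$.

\emph{Proof of \eqref{eq:interp}.}
Put
\[
G=R_t\,\delta\phi,\qquad g(x)=\int G(x,y)p(y)\dd y .
\]
Since $\bar R'=-R$, every $Y\in T_y\M$ satisfies
\begin{equation}\label{eq:pim}
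R_t(x,y)\,(x-y)\cdot Y=2t\,\nabla_y\bar R_t(x,y)\cdot Y .
\end{equation}
Write $\delta\phi=(x-y)\cdot\nabla\phi(y)+\rho$, apply \eqref{eq:pim}, and integrate by parts. There is no boundary term, because $\partial_{\mathbf n}\phi=0$. Thus
\[
g(x)=\int R_t(x,y)\rho(x,y)p(y)\dd y-2t\int\bar R_t(x,y)\diver(p\nabla\phi)(y)\dd y .
\]
Applying \eqref{eq:cs}, \eqref{eq:kernel} and Lemma \ref{lem:taylor} to this formula and to its gradient, we find
\begin{equation}\label{eq:g}
\|g\|+h\|\nabla g\|\le C_Nh^2 .
\end{equation}

On the support of $J$ we have $\delta\phi=O(h)$, and moving $x$ and $y$ by at most $2t$ changes $\delta\phi$ by $O(h^2)$. Also $\nabla_xG=\delta\phi\,\nabla_xR_t+R_t\nabla\phi(x)$. So \eqref{eq:kernel} and Lemma \ref{lem:sample} give $G=O(hJ)$ and, for $x'\in\{x,\hat x\}$,
\begin{equation}\label{eq:quad}
\begin{aligned}
G(x',\hat y)q(y)&=G(x,y)p(y)+O(h\e J),\\
\nabla_xG(x,\hat y)q(y)&=\nabla_xG(x,y)p(y)+O(\e J).
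\end{aligned}
\end{equation}
By \eqref{eq:g} and \eqref{eq:quad}, the function $g_n(x)=\int G(x,\hat y)q(y)\dd y$ satisfies $\|g_n\|+h\|\nabla g_n\|\le C_Nh\e$. Since $\phi-S\phi=g_n/w_{t,n}$, the bounds on $w_{t,n}$ in Theorem \ref{thm:stab} yield \eqref{eq:interp}.

\emph{Proof of \eqref{eq:resid}.}
Assume $|v|_a+\|\hat v\|=1$, and put $V=Sv$ and $F=p^2\nabla\phi$. By \eqref{eq:S} and Lemma \ref{lem:taylor},
\[
\|V\|_{H^1}\le C,\qquad \pn{\delta\hat v}+\pn{\delta V}+\|V-\hat v\|\le Ch .
\]
Lemma \ref{lem:sample}, \eqref{eq:quad} and \eqref{eq:cs} give
\[
a(\phi,v)=\frac1{2t}\iint G(\hat x,\hat y)\,\delta\hat v\,q(x)q(y)
=\frac1{2t}\iint G\,\delta\hat v\,p(x)p(y)+O(\e).
\]
As $G$ is antisymmetric, the main term equals $t^{-1}\int g\hat vp$. By \eqref{eq:g}, replacing $\hat v$ by $V$ in it costs $O(h)$. Next, \eqref{eq:pim} and $p(x)=p(y)+O(h)$ give
\[
\frac1{2t}G(x,y)p(x)p(y)=F(y)\cdot\nabla_y\bar R_t(x,y)+O\big(J(1+|\rho|/t)\big).
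\]
Since $\pn{1+|\rho|/t}\le C_N$, the error term integrates against $\delta V$ to $O(h)$. Integrating by parts in $y$, with $F\cdot\mathbf n=0$, we obtain
\begin{align*}
a(\phi,v)&=\iint F(y)\cdot\nabla_y\bar R_t(x,y)\,\big(V(x)-V(y)\big)+O(\e)\\
&=\int\bar w\,F\cdot\nabla V-\iint\bar R_t(x,y)\diver F(y)\,\delta V(x,y)+O(\e)\\
&=\int\bar w\,F\cdot\nabla V+O(\e),
\end{align*}
where the last step uses \eqref{eq:cs} and $\pn{\delta V}\le Ch$.

Finally, $F\in H^1$ and $\diver F=-\lambda^{-1}p^2\phi\in H^1$. So \eqref{eq:bform} gives $b(\phi,v)=-\lambda\int\bar w\,V\diver F+O(\e)$. Therefore
\[
\lambda\,a(\phi,v)-b(\phi,v)=\lambda\int\bar w\diver(VF)+O(\e),
\]
which is $O(\e)$ by Lemma \ref{lem:weight}.
\end{proof}

\section{Conclusions}\label{sec:concl}

We have derived the spectral convergence of the point integral method from a weak consistency estimate and a stability estimate with no sharp constants. The sample matters only through the conclusion of Lemma \ref{lem:sample}, so the proof applies to any point cloud with that property. The choice $t=(\log n/n)^{1/(k+1)}$ gives the error $O((\log n/n)^{1/(2k+2)})$, both for eigenvalues and for eigenfunctions in $H^1$. We do not expect this rate to be optimal, since the argument ignores cancellation between the sampling errors of different cells.

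\appendix
\section{Proof of Theorem \ref{thm:stab}}\label{sec:stab}

\begin{proof}
If $|x-y|\le h$, then $|x-\hat y|$ and $|\hat x-\hat y|$ are at most $h+4t\le\sqrt2\,h$. Since $R$ is positive on $[0,\frac12]$,
\begin{equation}\label{eq:lower}
R_t(x,\hat y)\ge ch^{-k}\quad\text{and}\quad R_t(\hat x,\hat y)\ge ch^{-k}\qquad\text{for }|x-y|\le h .
\end{equation}
The bounds on $w_{t,n}(x)=\int R_t(x,\hat y)q(y)\dd y$ follow from \eqref{eq:lower} and \eqref{eq:kernel}.

To bound $\pn{\delta\hat v}$ we use a standard chaining argument. Put
\[
D_r(x)=\int_{d_\M(x,z)\le r}\delta\hat v(x,z)^2\dd z .
\]
Suppose $d_\M(x,y)\le r$. Every $z$ within $d_\M$-distance $r/4$ of the midpoint of a shortest path from $x$ to $y$ is within $3r/4$ of both points. Averaging $\delta\hat v(x,y)^2\le2\,\delta\hat v(x,z)^2+2\,\delta\hat v(y,z)^2$ over these $z$ gives
\[
\delta\hat v(x,y)^2\le Cr^{-k}\big(D_{3r/4}(x)+D_{3r/4}(y)\big).
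\]
Integrating over all such pairs, we get $\int D_r\le C\int D_{3r/4}$ for small $r$. On the support of $J$ we have $d_\M\le Ch$. A bounded number of iterations, followed by \eqref{eq:lower}, therefore yields
\[
\pn{\delta\hat v}^2\le Ch^{-k}\int D_h\le C\iint R_t(\hat x,\hat y)(\delta\hat v)^2q(x)q(y)\le Ch^2|v|_a^2 .
\]

Next, $Sv(x)=\int H(x,y)\hat v(y)\dd y$ with $H(x,y)=R_t(x,\hat y)q(y)/w_{t,n}(x)$. This kernel satisfies $|H|+h|\nabla_xH|\le CJ$. Also $\int H\dd y=1$, and hence $\int\nabla_xH\dd y=0$. It follows that
\[
Sv-\hat v=-\int H\,\delta\hat v\dd y,\qquad \nabla Sv=-\int\nabla_xH\,\delta\hat v\dd y,
\]
and \eqref{eq:cs} completes the proof of \eqref{eq:S}.

The kernel $\bar R_t(x,\hat y)q(y)/w_{t,n}(x)$ of $B$ obeys the same pointwise bounds as $H$. The kernel $\bar R_t(\hat x,\hat y)q(x)q(y)$ of $b$ is at most $CJ$. So \eqref{eq:B} also follows from \eqref{eq:cs}.
\end{proof}

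\begin{thebibliography}{99}

\bibitem{BN} M.~Belkin and P.~Niyogi. Convergence of Laplacian eigenmaps. In \emph{Advances in Neural Information Processing Systems} 19, pages 129--136, 2007.

\bibitem{Bhatia} R.~Bhatia. \emph{Matrix Analysis}. Springer, 1997.

\bibitem{Boffi} D.~Boffi. Finite element approximation of eigenvalue problems. \emph{Acta Numerica}, 19:1--120, 2010.

\bibitem{BIK} D.~Burago, S.~Ivanov, and Y.~Kurylev. A graph discretization of the Laplace--Beltrami operator. \emph{J. Spectr. Theory}, 4(4):675--714, 2014.

\bibitem{CGT} J.~Calder and N.~Garc\'ia Trillos. Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs. arXiv:1910.13476.

\bibitem{CL} R.~R. Coifman and S.~Lafon. Diffusion maps. \emph{Appl. Comput. Harmon. Anal.}, 21(1):5--30, 2006.

\bibitem{GGHS} N.~Garc\'ia Trillos, M.~Gerlach, M.~Hein, and D.~Slep\v{c}ev. Error estimates for spectral convergence of the graph Laplacian on random geometric graphs towards the Laplace--Beltrami operator. arXiv:1801.10108.

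\bibitem{GLV} N.~Garc\'ia Trillos, C.~Li, and R.~Venkatraman. Minimax rates for the estimation of eigenpairs of weighted Laplace--Beltrami operators on manifolds. arXiv:2506.00171.

\bibitem{LS} Z.~Li and Z.~Shi. A convergent point integral method for isotropic elliptic equations on point cloud. arXiv:1506.03606.

\bibitem{LSS} Z.~Li, Z.~Shi, and J.~Sun. Point integral method for solving Poisson-type equations on manifolds from point clouds with convergence guarantees. arXiv:1409.2623.

\bibitem{Lu} J.~Lu. Graph approximations to the Laplacian spectra. arXiv:1910.09224.

\bibitem{MU} M.~Mitzenmacher and E.~Upfal. \emph{Probability and Computing}. Cambridge University Press, 2005.

\bibitem{PH} J.~W. Peoples and J.~Harlim. Spectral convergence of symmetrized graph Laplacian on manifolds with boundary. arXiv:2110.06988.

\bibitem{Shi} Z.~Shi. Convergence of Laplacian spectra from random samples. arXiv:1507.00151, 2015.

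\bibitem{SS1} Z.~Shi and J.~Sun. Convergence of the point integral method for Poisson equation on point cloud. arXiv:1403.2141.

\bibitem{SS2} Z.~Shi and J.~Sun. Convergence of Laplacian spectra from point clouds. arXiv:1506.01788.

\bibitem{SW} A.~Singer and H.-T. Wu. Spectral convergence of the connection Laplacian from random samples. arXiv:1306.1587.

\bibitem{TS} W.~Tao and Z.~Shi. Convergence of Laplacian spectra from random samples. \emph{J. Comput. Math.}, 38(6):952--984, 2020.

\bibitem{VBA} R.~Vaughn, T.~Berry, and H.~Antil. Diffusion maps for embedded manifolds with boundary with applications to PDEs. arXiv:1912.01391.

\bibitem{W} K.~Wehrheim. \emph{Uhlenbeck Compactness}. European Mathematical Society, 2004.

\end{thebibliography}

\end{document}
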